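\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cor}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator*{\Res}{Res}

\title[Character varieties of large rank]{Weight filtration on character varieties of large rank, loop equations, and Painlev\'e~I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the large rank shape of the weight filtration on the cohomology of the twisted $\GL_n$ character variety of a surface of genus $g\ge2$. First we compute the dimensions of the graded pieces by a point count twisted by the hyperelliptic involution. Next we solve the loop equations of the Hausel--Rodriguez-Villegas sum over partitions and obtain the asymptotics of all joint moments of their two-variable polynomial. It follows that the weight of a random cohomology class fluctuates on the scale $n^{5/4}$ and converges to the center of mass of the integrated super-Brownian excursion.
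\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $g\ge2$ and let $\zeta_n$ be a primitive $n$-th root of unity. The twisted character variety
\[
\M_n=\Bigl\{A_1,B_1,\dots,A_g,B_g\in\GL_n(\C):\ \prod[A_i,B_i]=\zeta_n\Bigr\}/\!/\GL_n
\]
is smooth and affine, of dimension $2d_n$, where $d_n=(g-1)n^2+1$. It is diffeomorphic to a moduli space of stable Higgs bundles. Its cohomology has only even weights, and the weight filtration matches the perverse filtration of the Hitchin map \cite{dCHM,MS,HMMS}.

Hausel and Rodriguez-Villegas \cite{HRV08} proposed a formula for its mixed Hodge numbers. With $a$ and $l$ the arm and the leg of a box, put
\begin{gather}
\label{Omega}
\Omega=\sum_\lambda T^{|\lambda|}\prod_{\square\in\lambda}
\frac{(z_1^{2a+1}-z_2^{2l+1})^{2g}}{(z_1^{2a+2}-z_2^{2l})(z_1^{2a}-z_2^{2l+2})}
=\exp\sum_{m\ge1}U_m(z_1,z_2)T^m,\\
\label{Hn}
\HH_n(z_1,z_2)=(z_1^2-1)(1-z_2^2)\sum_{d|n}\frac{\mu(d)}d\,U_{n/d}(z_1^d,z_2^d).
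\end{gather}
Mellit \cite{Me18} showed that $\HH_n$ is a polynomial. The conjecture says that
\begin{equation}\label{HRV}
\sum_{i,j}\dim\Gr^W_{2j}H^i(\M_n)\,e^{\eps_1(j-i/2)+\eps_2(d_n-i/2)}
=\HH_n(-e^{\eps_1/2},e^{\eps_2/2}).
\end{equation}
Its specialization to the $E$-polynomial is proved in \cite{HRV08}. The case $\eps_1=0$, which gives the Betti numbers, is a theorem of Mellit \cite{Me20} based on the work of Schiffmann \cite{Sch}.

In \cite{HRV15} the same authors raised the problem of finding the asymptotic shape of the cohomology of large hyperk\"ahler varieties, with Higgs moduli spaces among the main examples. They considered Betti numbers, and found normal, Gumbel and Airy distributions in various families, partly by proof and partly by experiment. Normal laws for moduli of curves were obtained recently in \cite{CK}. We treat the mixed Hodge version of this problem for $\M_n$. We know of no earlier limit theorem for the weight filtration.

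Two things are needed. The first is a formula for $\dim\Gr^W_{2j}H^*(\M_n)$, since the $E$-polynomial records only alternating sums. The second is control of the right hand side of \eqref{HRV} near $\eps_1=\eps_2=0$, where the term of \eqref{Omega} indexed by $\lambda$ has a pole of order $2|\lambda|$.

We supply both. Let $K_n$ be the random integer that equals $j$ with probability proportional to $\dim\Gr^W_{2j}H^*(\M_n)$. Our main result, Theorem~\ref{ThWeight}, is that
\begin{equation}\label{main}
\frac{K_n-d_n}{\sigma_g\,n^{5/4}}\longrightarrow 3\cdot2^{-1/4}\,\mathsf S\qquad(n\to\infty)
\end{equation}
in distribution and with all moments. Here $\sigma_g>0$ is an explicit constant and $\mathsf S$ is the center of mass of the integrated super-Brownian excursion. By \cite[Theorem 4.1]{CJ}, the odd moments of $\mathsf S$ vanish and
\begin{equation}\label{ISE}
\mathbb E\,\mathsf S^{2h}=\frac{(2h)!\sqrt\pi\;\mathsf a_h}{2^{(9h-4)/2}\,\Gamma(\frac{5h-1}2)},\qquad
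\mathsf a_h=2(5h-4)(5h-6)\mathsf a_{h-1}+\sum_{i=1}^{h-1}\mathsf a_i\mathsf a_{h-i},
\end{equation}
where $\mathsf a_0=-\frac12$. So the limit is not Gaussian and, up to scale, does not depend on $g$.

We derive \eqref{main} from Theorem~\ref{ThMom}, which gives the asymptotics of \emph{all} joint moments of $\HH_n$. Both theorems are unconditional. We do not prove \eqref{HRV} in full, so reading Theorem~\ref{ThMom} as a statement on the \emph{joint} law of degree and weight is conditional on that conjecture.

The plan is as follows. In Section~\ref{secCount} we prove \eqref{HRV} on the line $\eps_1+\eps_2=0$. In Section~\ref{secLoop} we derive loop equations for $\Omega$ by the method of Nekrasov \cite{Ne}, see also \cite{BGG}. Their leading order is the equation of an $O(n)$ model. In Section~\ref{secCurve} we solve it on an elliptic curve, as Eynard and Kristjansen did for that model \cite{EK}. In Section~\ref{secCrit} we show that near the critical point the higher orders obey a recursion of Chekhov--Eynard type \cite{CE}. Section~\ref{secLimit} contains the limit theorems. For the simpler sums over partitions attached to local rational curves, a critical point of Painlev\'e~I type was found in \cite{CGMPS,Ey}.

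\section{Dimensions of the weight spaces}\label{secCount}

The goal of this section is the following case of \eqref{HRV}.

\begin{theorem}\label{ThCount}
We have
\[
\sum_j\dim\Gr^W_{2j}H^*(\M_n)\,e^{\eps(j-d_n)}=\HH_n(-e^{\eps/2},e^{-\eps/2}).
\]
\end{theorem}

\subsection{The hyperelliptic involution}

Let $C$ be a hyperelliptic curve of genus $g$, and let $\pi$ be the fundamental group of $C$ minus a Weierstrass point. Then $\pi$ is the subgroup of words of even length in $\langle t_1,\dots,t_{2g+1}\mid t_i^2=1\rangle$, and the loop around the puncture is $c=(t_1\cdots t_{2g+1})^2$. The variety $\M_n$ parametrizes the representations $\rho$ of $\pi$ with $\rho(c)=\zeta_n$, all of which are irreducible. Conjugation by $t_1$ induces an involution $\iota$ of $\M_n$.

\begin{lemma}\label{LemIota}
The involution $\iota$ acts by $(-1)^i$ on $H^i(\M_n)$ and on $H_c^i(\M_n)$.
\end{lemma}

\begin{proof}
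By Markman's theorem \cite{Mar}, see also \cite[Section 4.1]{HRV08}, the rational cohomology is generated by two kinds of classes. The first are pulled back from $H^1((\C^*)^{2g})$ by the determinant, and $\iota$ negates them. The second are the K\"unneth components of the characteristic classes of the universal $\mathrm{PGL}_n$-bundle on $\M_n\times C$. This bundle is invariant under $\iota$ times the hyperelliptic involution, and the latter acts on $H^i(C)$ by $(-1)^i$. So every generator of degree $i$ is multiplied by $(-1)^i$. The claim for $H_c^i$ follows by Poincar\'e duality.
\end{proof}

Spread out $\M_n$ over $\mathbb Z[\zeta_n,1/2n]$ as in \cite{HRV08} and reduce to a finite field $\FF_q$ with Frobenius map $\mathrm{Fr}$. The number of fixed points of $\mathrm{Fr}$ is the $E$-polynomial $E(q)$ of $\M_n$ \cite{HRV08}. Let $\mathcal N(q)$ be the number of fixed points of $\iota\circ\mathrm{Fr}$.

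\subsection{The twisted point count}

Put $G_1=\GL_n(\FF_q)$ and $G_2=\GL_n(\FF_{q^2})$, and let $\sigma$ generate $\mathrm{Gal}(\FF_{q^2}/\FF_q)$. We recall two facts.

First \cite[Chapter IV]{Mac}, the irreducible characters $\theta$ of $G_1$ are indexed by families of partitions $(\lambda_\gamma)$ with $\sum d_\gamma|\lambda_\gamma|=n$. Here $\gamma$ runs over the Frobenius orbits of size $d=d_\gamma$ of characters of $\FF_{q^d}^*$, for all $d\ge1$. The central character of $\theta$ is $\omega_\theta=\prod\gamma^{|\lambda_\gamma|}$, and
\[
\frac{|G_1|}{\theta(1)}=q^{n^2/2}\prod_\gamma H_{\lambda_\gamma}(q^{d_\gamma}),\qquad
H_\lambda(q)=\prod_{\square\in\lambda}q^{-l-1/2}(q^{a+l+1}-1).
\]

Second \cite{Sh}, base change $\theta\mapsto\chi$ is a bijection onto the $\sigma$-invariant irreducible characters of $G_2$. The two extensions of $\chi$ to $G_2\rtimes\langle\sigma\rangle$ satisfy $\tilde\chi(x\sigma)=\pm\theta(Nx)$, where $Nx\in G_1$ is conjugate to $x\sigma(x)$. On the labels, an orbit of odd size $d$ remains an orbit of size $d$, and an orbit of even size $d$ splits into two orbits of size $d/2$ carrying the same partition \cite{SZ}.

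\begin{proposition}\label{PropCount}
We have $\mathcal N(q)=q^{d_n}\HH_n(-q^{-1/2},q^{1/2})$.
\end{proposition}

\begin{proof}
A fixed point of $\iota\circ\mathrm{Fr}$ is fixed by $\mathrm{Fr}^2$. By Lang's theorem it comes from a representation $\rho\colon\pi\to G_2$, unique up to conjugation. There is a $\sigma$-semilinear map $\tau_1$, unique up to a scalar, with $\tau_1\rho(x)\tau_1^{-1}=\rho(t_1xt_1)$. Its square is a scalar in $\FF_q^*$, so exactly $q+1$ multiples of $\tau_1$ are involutions. Each of them extends $\rho$ to the group generated by the $t_i$. Hence the number of tuples of semilinear involutions with $(\tau_1\cdots\tau_{2g+1})^2=\zeta_n$ is $\mathcal N(q)|G_2|/(q-1)$.

Choose $\xi\in\FF_{q^2}$ with $\xi^{q+1}=\zeta_n$. The condition on the tuple says that $\xi^{-1}\tau_1\cdots\tau_{2g+1}$ is an involution. So we count the solutions of $\tau_1\cdots\tau_{2g+2}=\xi$. By Hilbert's Theorem~90 the semilinear involutions form one conjugacy class, of size $|G_2|/|G_1|$. Only the characters $\tilde\chi$ are nonzero on this class. We have $\tilde\chi(\sigma)=\pm\theta(1)$ and $\omega_\chi(\xi)=\omega_\theta(\zeta_n)$. The Frobenius formula now gives
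\begin{align*}
\mathcal N(q)&=(q-1)\sum_\theta\omega_\theta(\zeta_n)^{-1}
\Bigl(\frac{|G_2|}{\chi(1)}\Bigr)^{2g}\Bigl(\frac{\theta(1)}{|G_1|}\Bigr)^{2g+2}\\
&=(q-1)\,q^{(g-1)n^2}\sum_\theta\omega_\theta(\zeta_n)^{-1}\prod_\gamma\mathcal H_{d_\gamma,\lambda_\gamma}.
\end{align*}
Here $\mathcal H_{d,\lambda}$ equals $H_\lambda(q^{2d})^{2g}/H_\lambda(q^d)^{2g+2}$ for odd $d$, and $H_\lambda(q^d)^{2g-2}$ for even $d$. In both cases it is the product in \eqref{Omega} for the transpose of $\lambda$, evaluated at $(z_1^d,z_2^d)$ with $(z_1,z_2)=(-q^{-1/2},q^{1/2})$. So the last sum is the coefficient of $T^n$ in
\[
\exp\sum_{d,m\ge1}U_m(z_1^d,z_2^d)\,T^{dm}\sum_{d_\gamma=d}\gamma(\zeta_n)^{-m}.
\]
By M\"obius inversion, the inner sum equals $\frac1d\sum\mu(d/e)(q^e-1)$, taken over those $e|d$ for which $n$ divides $md/e$. It vanishes for $md<n$ and equals $\mu(d)(q-1)/d$ for $md=n$. Comparison with \eqref{Hn} finishes the proof.
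\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThCount}]
The quotient $\M_n/\iota$ has $(E(q)+\mathcal N(q))/2$ points over $\FF_q$. This is a rational function of $q$ with integer values at infinitely many integers, hence a polynomial. By Katz's theorem \cite[Appendix]{HRV08} it is the $E$-polynomial of the quotient. By Lemma~\ref{LemIota}, $H_c^*(\M_n/\iota)=H_c^{\rm even}(\M_n)$. Therefore $\mathcal N(q)=\sum_j\dim\Gr_{2j}^WH_c^*(\M_n)\,q^j$. It remains to apply Poincar\'e duality and put $q=e^{-\eps}$.
\end{proof}

\section{Loop equations}\label{secLoop}

Here we show that the poles of \eqref{Omega} cancel in the connected correlators, and we find a recursion for the Taylor coefficients of these correlators.

\subsection{Adding a box}

\begin{notation}
Fix real numbers $e_1>0>e_2$. Put $q_i=e^{\hbar e_i}$, $Q=q_1q_2$ and $\eps=\log Q$. Let $W_\lambda$ be the term of \eqref{Omega} at $(z_1,z_2)=(-q_1^{1/2},q_2^{1/2})$, and let $\cor\phi=\Omega^{-1}\sum W_\lambda\phi(\lambda)$. This is a power series in $T$ whose coefficients are Laurent series in $\hbar$. The box in column $i+1$ and row $j+1$ has content $c=q_1^iq_2^j$. Put
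\begin{gather*}
B(X,c)=\log\frac{(X-q_1c)(X-q_2c)}{(X-c)(X-Qc)},\qquad u_\lambda(X)=\sum_{c\in\lambda}B(X,c),\\
Y_\lambda(X)=(X-1)e^{u_\lambda(X)},\qquad
T'=T\Bigl(\frac{q_1^{1/2}+q_2^{1/2}}{1+Q^{1/2}}\Bigr)^{2g}.
\end{gather*}
\end{notation}

The function $u_\lambda$ vanishes at $0$ and $\infty$. The zeros of $Y_\lambda(X)$ are the contents of the addable boxes, and the poles of $Y_\lambda(QX)$ are the contents of the removable boxes. All of them are simple.

\begin{lemma}\label{LemRes}
If $\lambda$ is obtained from $\mu$ by adding a box of content $c$, then
\[
\Res_{X=c}\Bigl(W_\lambda Y_\lambda(QX)+T'W_\mu\frac{Y_\mu(-Q^{1/2}X)^{2g}}{Y_\mu(X)}\Bigr)=0.
\]
\end{lemma}

\begin{proof}
By continuity we may take $q_1,q_2$ generic. Put $M=(1-q_1)(1-q_2)$, $V=\sum_{c\in\lambda}c$ and $V^*=\sum_{c\in\lambda}c^{-1}$. We use the standard identity \cite[Lemma 2.1]{Me20}
\[
\sum_{\square\in\lambda}\bigl(q_1^{a+1}q_2^{-l}+q_1^{-a}q_2^{l+1}\bigr)=QV+V^*-MVV^*.
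\]
Let $\Pi_\lambda(t)$ be the product of $1-tv$ over the monomials $v$ on the left. The zeros minus the poles of $Y_\lambda$ form the alphabet $1-MV$, so the identity gives
\[
\frac{\Pi_\lambda(t)}{\Pi_\mu(t)}=-\frac tc\,Y_\mu(c/t)\,Y_\mu(tQc)\,\frac{(1-tq_1)(1-tq_2)}{(1-t)(1-tQ)}.
\]
Since $\Res_{X=c}Y_\lambda(QX)=cMY_\mu(Qc)/(Q-1)$, the value of this ratio at $t=1$ is $c^{-1}Y'_\mu(c)\Res_{X=c}Y_\lambda(QX)$. The lemma follows by substitution into
\[
W_\lambda=(-TQ^{g/2})^{|\lambda|}\prod_{c\in\lambda}c^{g-1}\cdot\Pi_\lambda(-Q^{-1/2})^g/\Pi_\lambda(1).\qedhere
\]
\end{proof}

\subsection{Cancellation of poles}

\begin{proposition}\label{PropOrder}
The joint cumulant of $u_\lambda(X_1),\dots,u_\lambda(X_r)$ is $O(\hbar^{2r-2})$.
\end{proposition}

\begin{proof}
Write $Y_\lambda(QX)=QX-1+\sum_{k\ge1}b_k(\lambda)\bigl((X-1)^{-k}-(-1)^k\bigr)$, so that $b_k(\lambda)=O(\hbar^{k+1})$. Let $\cA$ be the completion of $\C[\hbar,b_1,b_2,\dots]$ for the grading $\deg\hbar=1$, $\deg b_k=k+1$. It contains the coefficients of $u_\lambda$ and of $Y_\lambda(-Q^{1/2}X)^{2g}/Y_\lambda(X)$ in powers of $X-1$.

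Adding a box of content $c$ changes $b_k$ by an element of $\hbar^2\cA[[c-1]]$. So Lemma~\ref{LemRes} gives, for generators $\phi_i$ and variables $J_i$ with $J_i^2=0$,
\[
\cor{b_k\,e^{\sum J_i\phi_i}}=T\sum_I\hbar^{2|I|}\prod_{i\in I}J_i\,\cor{\psi_{k,I}\,e^{\sum J_i\phi_i}},\qquad\psi_{k,I}\in\cA.
\]
Divide by $\langle e^{\sum J_i\phi_i}\rangle$. If all $r$-th cumulants of elements of $\cA$ are $O(\hbar^{2r-2})$ modulo $T^N$, we see that the cumulants of the generators satisfy this bound modulo $T^{N+1}$. A cumulant of $r$ monomials is a sum of products of cumulants of generators, of orders $r_j$ with $\sum(r_j-1)\ge r-1$. Hence the bound holds on all of $\cA$ modulo $T^{N+1}$, and induction on $N$ applies.
\end{proof}

\begin{definition}
Write the joint cumulant of $\log Y_\lambda(X_1),\dots,\log Y_\lambda(X_r)$ as
\[
\sum_{k\ge2r-2}\hbar^k\,\ell_{k,r}(X_1,\dots,X_r).
\]
\end{definition}

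Apart from the term $\log(X-1)$ in $\ell_{0,1}$, the coefficients of $\ell_{k,r}$ in $T$ are polynomials in the $(X_i-1)^{-1}$ that vanish at $X_i=0,\infty$.

Put $x=\log X$, $D=T\partial_T$ and $F=-\hbar^2e_1e_2\log\Omega$. Integration by parts gives $\Res_{X=1}u_\lambda\,x\,dx=\hbar^2e_1e_2|\lambda|$. Therefore
\begin{equation}\label{DF}
DF=-\Res_{X=1}\cor{u_\lambda(X)}x\,dx.
\end{equation}
In particular, $F=\sum_{k\ge0}\hbar^kF_k(T)$.

\subsection{The recursion}

Let $\cor{\ }_J$ be the normalized average with the extra weight $\exp\sum_{i=2}^rJ_iu_\lambda(X_i)$, where $J_i^2=0$. By Lemma~\ref{LemRes}, the coefficients of
\[
\cor{Y_\lambda(QX)+T'e^{\sum J_iB(X_i,X)}\,\frac{Y_\lambda(-Q^{1/2}X)^{2g}}{Y_\lambda(X)}}_J
\]
have no pole at $X=1$. We call such a series \emph{regular}. Put
\[
Y_+=e^{\ell_{0,1}},\qquad Y_-(X)=T\,\frac{Y_+(-X)^{2g}}{Y_+(X)},\qquad P=\frac{Y_++Y_-}2,\qquad\Delta=Y_+-Y_-.
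\]
The terms of order $\hbar^0$ say that $P$ is regular. Together with $Y_+(0)=-1$ and $Y_+=X+O(1)$ at infinity, this determines $Y_+$ order by order in $T$.

For the higher orders, put $v=\log Y_\lambda(X)-\ell_{0,1}(X)$ and
\[
\omega=\log(T'/T)+2g\bigl(\log Y_\lambda(-Q^{1/2}X)-\ell_{0,1}(-X)\bigr)+\sum J_iB(X_i,X).
\]
Subtracting the regular series $P(QX)+P(X)\cor{e^\omega}_J$, we find that
\begin{equation}\label{loop}
\cor{e^{\eps\partial_x}\Bigl(\frac\Delta2+Y_+(e^v-1)\Bigr)+e^\omega\Bigl(-\frac\Delta2+Y_-(e^{-v}-1)\Bigr)}_J
\end{equation}
is regular. Expand it in cumulants and take the coefficient of $\hbar^kJ_2\cdots J_r$, for $(k,r)\ne(0,1)$. With $I=\{2,\dots,r\}$ we get that
\begin{equation}\label{linear}
\Delta(X)\bigl(\ell_{k,r}(X,X_I)-g\,\ell_{k,r}(-X,X_I)\bigr)+S_{k,r}(X,X_I)\quad\text{is regular.}
\end{equation}
Here $S_{k,r}$ involves only those $\ell_{k',r'}$ with $k'<k$, or with $k'=k$ and $r'>r$. Since $r'\le k'/2+1$, this orders the pairs $(k,r)$. All inductions below use this order.

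\section{The spectral curve}\label{secCurve}

We now solve \eqref{linear} and continue the solution up to the first singularity in $T$.

\subsection{The leading order}

Let $s_c=g-\sqrt{g^2-1}$, so that $s_c+s_c^{-1}=2g$. The numbers $k_m=s_c^m+s_c^{-m}$ are positive integers. For $0<|s|<s_c^{1/2}$ put $p=s^2$, $N_j=1-2gp^j+p^{2j}$, and
\begin{align*}
X(w)&=\xi\prod_{j\ge1\text{ odd}}\frac{(1+s^jw)(1+s^j/w)}{(1-s^jw)(1-s^j/w)},\\
Y(w)&=\frac{A}{(w-s)(1-s^3/w)}\exp\sum_{j\ge1}c_j(w^j+p^{2j}w^{-j}),
\end{align*}
where
\[
c_j=\frac{s^j(2g-1-p^j)}{jN_j},\qquad A=2s\prod_{m\ge1}(1+p^m)^{k_m},
\]
and the constant $\xi$ is chosen so that $Y/X=1$ at $w=s$.

We have $X(1/w)=X(w)$ and $X(pw)=-X(w)$, and $X$ has degree two on $\C^*/p^{2\mathbb Z}$. Call the image of the unit circle the \emph{cut}. Functions of $X$ outside the cut are the functions on $|p|^2<|w|<1$ invariant under $w\mapsto p^2/w$; an example is $Y$. The points $w=s$ and $w=-s$ correspond to $X=\infty$ and $X=0$. Holomorphic functions of $X$ near the cut are the holomorphic functions near $|w|=1$ invariant under $w\mapsto1/w$. We call them regular as well.

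\begin{proposition}\label{PropCurve}
The series $Y_+$ is the expansion of $Y$, at fixed $X$, in the variable
\begin{equation}\label{Tp}
T=p/\varphi(p),\qquad\varphi(p)=4^{g-1}\prod_{m\ge1}(1+p^m)^{(2g-2)k_m}.
\end{equation}
\end{proposition}

\begin{proof}
We have $Y(w)Y(1/w)=T\,Y(pw)^{2g}$. Indeed, after taking logarithms the coefficients of $w^{\pm j}$ agree because
\[
c_j(1+p^{2j})+(s^j+s^{3j})/j=2g\,(c_jp^j+s^j/j),
\]
and the constant terms agree because $A^2=T(A/s)^{2g}$. Thus
$Y+T\,Y(-X)^{2g}/Y=Y(w)+Y(1/w)$ is regular. The identity
\[
\frac{p^j}j+c_js^j(1+p^j)=\frac{2p^j(g-p^j)}{jN_j}=\frac1j\sum_{m\ge1}k_mp^{jm}
\]
gives $Y(-s)=-1$. For $w=st$ and $s\to0$ we get $X\to(t+1)/(t-1)$ and $Y\to X-1$. So for fixed $X\ne1$ the function $Y$ is holomorphic at $s=0$. It is even in $s$ by the symmetry $(s,w)\mapsto(-s,-w)$. Its expansion therefore satisfies the conditions that determine $Y_+$.
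\end{proof}

The series $\varphi$ has nonnegative coefficients, is aperiodic, and has radius of convergence $s_c$. At $p_c=s_c^2$ we have $p\varphi'/\varphi=(2g-2)\sum_mms_c^m=1$. Put $T_c=p_c/\varphi(p_c)<1$. By \cite[Theorem VI.6]{FS}, the inverse function $p(T)$ has a square root singularity at $T_c$. At all other points of the disc $|T|\le T_c$ it is holomorphic and satisfies $|p(T)|<p_c$.

\subsection{Zeros of $\Delta$}

Put $w=e^{-\eta}$. The formula for $Y$ gives $\Delta=2P\tanh L$, where
\begin{equation}\label{L}
L=\frac12\log\frac{Y(w)}{Y(1/w)}=\eta-\sum_{j\ge1}a_j\frac{\sinh j\eta}j,\qquad
a_j=(2g-2)\frac{s^j(1+p^j)}{N_j}.
\end{equation}
Let $m(s)=1-\sum a_j$.

\begin{lemma}\label{LemZeros}
Let $0<|s|\le s_c$. Then $m(s)^2\ne m(-s)^2$, and $m(s)=0$ only for $s=s_c$. On the unit circle $\Delta$ vanishes only at $w=\pm1$. These zeros are simple if $m(\pm s)\ne0$, respectively.
\end{lemma}

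\begin{proof}
The $a_j$ have nonnegative Taylor coefficients in $s$. At $s=s_c$ we have $a_j=\varkappa_{j-1}-\varkappa_j$ with $\varkappa_j=s^j(1-s)/(1-s^{2j+1})$, so $\sum a_j=1$ there. Hence $\sum|a_j|\le1$ on the disc, and $\sum a_j=1$ only at $s_c$.

Next, $m(s)^2-m(-s)^2=-4\,(\sum_{\rm odd}a_j)(1-\sum_{\rm even}a_j)$. The last factor does not vanish. The series $s^{-1}\sum_{\rm odd}a_j$ has constant term $2g-2$, and its value at $s_c$ is less than $s_c^{-1}<2(2g-2)$. So it does not vanish either.

Finally, for $0<t<\pi$ we have $|L(it)-it|\le\sin t<\min(t,\pi-t)$, so $L(it)\notin\pi i\mathbb Z$. The derivative $dL/d\eta$ at $w=\pm1$ is $m(\pm s)$.
\end{proof}

\subsection{The kernel}

Define
\begin{align*}
G(w_1,w)&=\frac1{1-g}+\sum_{j\ge1}\frac{(w_1^j+p^{2j}w_1^{-j})(w^j+w^{-j})}{N_j},\\
K(w_1,w)&=G(w_1,w)-\alpha(w)G(w_1,1)-\beta(w)G(w_1,-1),
\end{align*}
where $\alpha$ and $\beta$ are fixed by the conditions $K(\pm s,w)=0$. Since
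\begin{equation}\label{Gs}
(1-g)\,G(\pm s,w)=1-\sum_j(\pm1)^ja_j\cosh j\eta,
\end{equation}
this linear system is nondegenerate for $0<|s|\le s_c$, by Lemma~\ref{LemZeros}. The functions $\alpha$ and $\beta$ are regular, with $\alpha(1)=1$ and $\beta(1)=0$.

\begin{proposition}\label{PropCont}
For $(k,r)\ne(0,1)$ the series $\ell_{k,r}$ converges for small $T$. It continues holomorphically to all $0<|s|\le s_c$ with $s\ne\pm s_c$, for $|p|\le|w_i|<1$. It is given by
\begin{equation}\label{solution}
\ell_{k,r}(w_1,w_I)=-\oint K(w_1,w)\,\frac{S_{k,r}(w,w_I)}{\Delta(w)}\,\frac{dw}{2\pi iw},
\end{equation}
where the contour is a circle just inside the unit circle.
\end{proposition}

\begin{proof}
We argue by induction. Let $\ell$ be the right hand side of \eqref{solution}. By Lemma~\ref{LemZeros} it is holomorphic in the stated range, and it vanishes at $w_1=\pm s$. By the definition of $G$, the Laurent coefficients $\Phi_j$ of
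\[
\Phi(w)=\ell(w)-g\,\ell(pw)+S_{k,r}(w)/\Delta(w)
\]
satisfy $\Phi_j+\Phi_{-j}=C_1+(-1)^jC_2$ for all $j\ge0$, with $C_1,C_2$ independent of $j$. So the Laurent series of $(w-w^{-1})\Phi$ is symmetric, and this function is regular. Hence $\Delta\Phi$ is regular, that is, $\ell$ solves \eqref{linear}.

It remains to identify $\ell$ with the formal series. Consider the absolutely convergent series in $(X-1)^{-1}$ on a small circle around $1$ that vanish at $0$ and $\infty$. Send such a function $f$ to the principal part of $\Delta(X)(f(X)-gf(-X))$. This operator is holomorphic in $T$, and it is invertible at $T=0$, where $\Delta=X-1$. So for small $T$ the solution of \eqref{linear} is unique and holomorphic in $T$, and its Taylor series is the formal solution.
\end{proof}

By \eqref{DF}, every $F_k$ is thus holomorphic at all points of the disc $|T|\le T_c$ other than $T_c$. For $k\ge1$ we have
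\begin{equation}\label{DFk}
DF_k=-\oint\Lambda(w)\frac{S_{k,1}(w)}{\Delta(w)}\frac{dw}{2\pi iw},\qquad
\Lambda(w)=\frac1{2\pi i}\oint K(w_1,w)\,x(w_1)\,dx(w_1),
\end{equation}
where the last contour is a circle with $|s|<|w_1|<|w|$. The function $\Lambda$ is regular, vanishes at $w=1$, and is holomorphic in $s$ at $s_c$.

\begin{lemma}\label{LemLambda}
At $s=s_c$ we have $\Lambda=-\Lambda_2\eta^2+O(\eta^4)$ with $\Lambda_2>0$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{x}
x=\log\xi+\sum_{j\ge1\text{ odd}}\frac{4s^j\cosh j\eta}{j(1-p^j)}.
\end{equation}
Since $K$ vanishes at $X=0,\infty$, the constant $\log\xi$ does not contribute to $\Lambda$. Write $\frac12(x-\log\xi)^2=\sum_{j\text{ even}}x_jw^j$, where $x_j=x_{-j}>0$. By \eqref{Gs},
\[
\Lambda=-R(\eta)+R(0)\,\frac{1-\sum_{\rm even}a_j\cosh j\eta}{1-\sum_{\rm even}a_j},\qquad
R(\eta)=\sum_{j>0\text{ even}}\frac{2jx_j(1-p^{2j})}{N_j}\cosh j\eta.
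\]
In both summands the coefficient of $\eta^2$ is negative.
\end{proof}

\section{The critical point}\label{secCrit}

This section gives the leading singularity of every $F_k$ at $T_c$.

\subsection{The local recursion}

\begin{definition}\label{DefLocal}
Put $y_{0,1}(\zeta)=\zeta(1-\zeta^2)$, and $y_{k,r}=0$ for $k<2r-2$. In the remaining cases put
\begin{equation}\label{local}
y_{k,r}(\zeta_1,\zeta_I)=\sum_{a\in\{1,\zeta_1,\dots,\zeta_r\}}\Res_{\zeta=a}
\frac{\zeta\,\Sigma_{k,r}(\zeta,\zeta_I)\,d\zeta}{\zeta_1(\zeta_1^2-\zeta^2)(1-\zeta^2)},
\end{equation}
where
\begin{align*}
\Sigma_{k,r}={}&y_{k,r+1}(\zeta,\zeta,\zeta_I)
+\sideset{}{'}\sum_{\substack{k_1+k_2=k\\ I_1\sqcup I_2=I}}y_{k_1,|I_1|+1}(\zeta,\zeta_{I_1})\,y_{k_2,|I_2|+1}(\zeta,\zeta_{I_2})\\
&+\frac{e_1+e_2}{2\zeta}\,\partial_\zeta y_{k-1,r}(\zeta,\zeta_I)
-e_1e_2\sum_{i\in I}\frac{y_{k-2,r-1}(\zeta,\zeta_{I\setminus i})}{(\zeta^2-\zeta_i^2)^2}.
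\end{align*}
The prime excludes the terms containing $y_{0,1}$. Finally, put $f_0=2/27$ and $f_k=\Sigma_{k,1}(1)$ for $k\ge1$.
\end{definition}

The proof of Proposition~\ref{PropEst} shows that the rational functions $y_{k,r}$ are holomorphic for $\operatorname{Re}\zeta_i>0$, so the definition makes sense. Each $f_k$ is a homogeneous polynomial of degree $k$ in $e_1,e_2$ that does not depend on $g$. For example,
\begin{gather*}
y_{1,1}=-\frac{(e_1+e_2)(3\zeta+1)}{4\zeta^2(\zeta+1)},\qquad
y_{2,2}=-\frac{e_1e_2}{4\zeta_1\zeta_2(\zeta_1+\zeta_2)^2},\\
f_1=-(e_1+e_2),\qquad f_2=\frac{11(e_1+e_2)^2-e_1e_2}{16}.
\end{gather*}

\subsection{Uniform estimates}

Define two positive constants by
\[
\kappa=\frac16\sum_{j\ge1}j^2a_j(s_c),\qquad\gamma=\sum_{j\ge1\text{ odd}}\frac{2js_c^j}{1-s_c^{2j}}.
\]
By \eqref{L} and \eqref{x}, near $(\eta,s)=(0,s_c)$ we have
\begin{equation}\label{near}
L=\kappa\,\eta(\nu^2-\eta^2)(1+o(1)),\qquad x-x|_{\eta=0}=\gamma\,\eta^2(1+o(1)).
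\end{equation}
The factors $1+o(1)$ are holomorphic, and $\nu^2\sim m(s)/\kappa$ is a local coordinate at $s_c$. Since $T$ has a nondegenerate maximum at $s_c$, there is $c_0>0$ such that
\[
\nu^4\sim c_0\,(1-T/T_c).
\]
From now on $\nu\to0$ in the sector $|\arg\nu|\le\pi/5$, so that $|s|<s_c$.

\begin{notation}
Take $|\operatorname{Im}\eta|\le\pi$, and write $\rho=|\eta|$ and $\rho_i=|\eta_i|$. For small $\theta>0$ let $\mathcal U_\theta$ be the region
\[
\operatorname{Re}\eta\ge\theta\,(|\nu|+|\operatorname{Im}\eta|),\qquad|w|\ge|p|,
\]
and let $\Gamma_\theta$ be the closed curve where the first inequality is an equality. The constants implied by $\lesssim$ may depend on $\theta,k,r$, but not on $\nu$. Note that $|\nu|\lesssim\rho\lesssim1$ on $\mathcal U_\theta$.
\end{notation}

\begin{proposition}\label{PropEst}
For every small $\theta$ and all $w_i\in\mathcal U_\theta$ we have
\begin{equation}\label{bounds}
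|\ell_{1,1}|\lesssim\rho_1^{-2},\qquad|\ell_{2,2}|\lesssim\rho_1^{-1}\rho_2^{-3},\qquad
|\ell_{k,r}|\lesssim|\nu|^{6r-5k}\prod_i\rho_i^{-3},
\end{equation}
where the last bound is for $(k,r)\ne(0,1),(1,1),(2,2)$. Moreover, if $\arg\nu\to\phi$ and $\eta_i=\nu\zeta_i$, then for $(k,r)\ne(0,1)$
\begin{equation}\label{limit}
(\kappa\nu^3)^{-r}(\kappa\gamma\nu^5)^k\,\ell_{k,r}\longrightarrow y_{k,r}(\zeta_1,\dots,\zeta_r)
\end{equation}
locally uniformly in the half-planes $\operatorname{Re}(e^{i\phi}\zeta_i)>0$.
\end{proposition}

\begin{proof}
We argue by induction, for all $\theta$ at once.

\emph{The contour and the kernel.} Let $w_1,\dots,w_r\in\mathcal U_{2\theta}$. By Lemma~\ref{LemZeros} and \eqref{near}, the only zero of $\Delta$ just inside the unit circle is $\eta=\nu$, and it lies in $\mathcal U_{2\theta}$. So we may integrate over $\Gamma_\theta$ in \eqref{solution}. On $\Gamma_\theta$ we have
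\[
|\Delta|\asymp\rho^3,\qquad|dx/d\eta|\asymp\rho,\qquad|\eta\pm\eta_i|\gtrsim\rho+\rho_i,
\]
with distances taken modulo $2\pi i$. The function $G(w_1,w)$ differs from
$(e^{\eta_1-\eta}-1)^{-1}+(e^{\eta_1+\eta}-1)^{-1}$ by a bounded regular function of $w$. Since $\alpha-1$ and $\beta$ are $O(\rho^2)$, this gives
\begin{equation}\label{Kest}
K=\frac{2\eta^2}{\eta_1(\eta_1^2-\eta^2)}+O\Bigl(\frac{\rho^2}{\rho_1}\Bigr),\qquad
|K|\lesssim\frac{\rho^2}{\rho_1(\rho+\rho_1)^2}.
\end{equation}
The coefficient $B_j$ of $\hbar^j$ in $B(X_i,X)$ vanishes for $j<2$ and is $O((\rho+\rho_i)^{-2j})$. Also $B_2=e_1e_2XX_i/(X-X_i)^2$.

\emph{The first two cases.} From \eqref{loop} we read off
\begin{equation}\label{S11}
S_{1,1}=\tfrac12(e_1+e_2)\,\partial_x\Delta+h\Delta,\qquad S_{2,2}=-\tfrac12\Delta B_2,
\end{equation}
where $h$ is regular and holomorphic in $s$. Thus $|S_{1,1}/\Delta|\lesssim\rho^{-2}$ and $|S_{2,2}/\Delta|\lesssim(\rho+\rho_2)^{-4}$. Integration against \eqref{Kest} gives the first two bounds.

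\emph{The other cases.} Define the \emph{size} of a coefficient of $\hbar^{k'}\prod_{i\in I'}J_i$ as its absolute value multiplied by $|\nu|^{5k'}\prod_{i\in I'}\rho_i^3|\nu|^{-6}$. Sizes are multiplicative. Put $\delta=|\nu|^4/\rho$, and note that $|\nu|^4\lesssim\delta\lesssim\rho^3$. The building blocks of \eqref{loop} have the following sizes.
\begin{itemize}
\item A cumulant with $m$ arguments at $X$, with $m'$ arguments at $-X$, and with the others among the $X_i$ has size $O(\delta^m|\nu|^{4m'})$. This follows from \eqref{bounds}, because $-X$ stays away from the cut.
\item Each operator $\eps\partial_x$ contributes a factor $O(|\nu|^5\rho^{-2})=O(\delta)$, by Cauchy's estimates in $\mathcal U_{\theta/2}$.
\item The term $\hbar^jJ_iB_j$ has size $O(\delta^{j-1})$.
\item Each power of $\hbar$ that comes from $T'$ or from $Q^{1/2}$ in $\omega$ contributes a factor $O(|\nu|^5)$.
\end{itemize}

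Expand \eqref{loop} in $v$, $\omega$ and $\eps\partial_x$. The linear terms are $\Delta v+\frac12\eps\partial_x\Delta-\frac12\Delta\omega$. They give the first part of \eqref{linear}, the expressions \eqref{S11}, and terms of size $O(\rho^3\delta^2)$. The quadratic terms are
\[
Pv^2+\eps\partial_x(Y_+v)-Y_-v\omega+\tfrac14\eps^2\partial_x^2\Delta-\tfrac14\Delta\omega^2,
\]
and the higher terms have size $O(\delta^3)$. Now $Y_\pm=P+O(\rho^3)$ and $\partial_xY_+=O(1)$. So $S_{k,r}$ has size $O(\delta^2)$, and up to an error of size $O(\rho\,\delta^2)$ it is the relevant coefficient of
\begin{equation}\label{quad}
P\,\Bigl\langle v^2+\eps\partial_xv-\hbar^2v\sum_iJ_iB_2(X_i,X)\Bigr\rangle_J.
\end{equation}
In other words,
\begin{equation}\label{Sbound}
|S_{k,r}/\Delta|\lesssim|\nu|^{6r-5k+2}\,\rho^{-5}\prod_{i\in I}\rho_i^{-3}.
\end{equation}
Since $|K|\lesssim\rho^2\rho_1^{-3}$ and $\int_{\Gamma_\theta}\rho^{-3}|d\eta|\lesssim|\nu|^{-2}$, the last bound in \eqref{bounds} follows.

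\emph{The limit.} Put $\eta=\nu\zeta$. By \eqref{near}, \eqref{S11}, \eqref{quad} and the induction hypothesis, in all cases
\begin{equation}\label{Slimit}
(\kappa\nu^3)^{-r}(\kappa\gamma\nu^5)^k\,\frac{S_{k,r}}\Delta\longrightarrow\frac{\Sigma_{k,r}(\zeta,\zeta_I)}{2\zeta(1-\zeta^2)}.
\end{equation}
The bounds above allow dominated convergence in \eqref{solution}. The limit is an integral over a contour that passes to the left of $1,\zeta_1,\dots,\zeta_r$, and it is holomorphic in the $\zeta_i$. The integrand is $O(\zeta^{-2})$ at infinity. Closing the contour to the right gives \eqref{local}.
\end{proof}

\subsection{Singularities of the free energy}

\begin{proposition}\label{PropSing}
Put $C_0=\kappa\Lambda_2/4$. For $k\ge2$ we have
\[
DF_k=(C_0f_k+o(1))\,\nu^6\,(\kappa\gamma\nu^5)^{-k}.
\]
The same holds for $k=1$ after subtracting a constant from $DF_1$. For $k=0$ we have $D^3F_0\sim\frac34C_0f_0\,c_0^2\,\nu^{-2}$.
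\end{proposition}

\begin{proof}
For $k\ge2$ we apply \eqref{Sbound}, \eqref{Slimit} and Lemma~\ref{LemLambda} to \eqref{DFk}. The coefficient of $\nu^6(\kappa\gamma\nu^5)^{-k}$ tends to
\[
-\kappa\Lambda_2\Res_{\zeta=1}\frac{\zeta\,\Sigma_{k,1}(\zeta)\,d\zeta}{2(1-\zeta^2)}=C_0f_k.
\]

For $k=1$ we use \eqref{S11} and move the contour across $\eta=\nu$ to a fixed circle. The new integral is holomorphic in $s$, so it is a constant plus $O(\nu^2)$. The residue contributes $-(e_1+e_2)\Lambda_2\nu/4\gamma+o(\nu)$, as claimed.

For $k=0$ we replace $T$ by $Te^t$ in the leading order equation and write the change of $\ell_{0,1}$ as $v=tv_1+t^2v_2+\cdots$. This gives \eqref{loop} with $\eps=0$ and $\omega=t+2g\,v(-X)$. So $v_1$ and $v_2$ solve equations of the form \eqref{linear}, and \eqref{solution} and \eqref{DFk} apply to them. For $v_1$ the source is $-\Delta/2$. Hence $v_1$ is a linear combination of $1$ and $G(w,\pm1)$, with coefficients holomorphic at $s_c$. In particular, $v_1=\vartheta/\eta+O(1)$ with $\vartheta$ holomorphic at $s_c$.

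Let us compute $\vartheta(s_c)$. Let $x_+$ be the value of $x$ at $w=1$, and use the coordinate $\tilde\eta=((x-x_+)/\gamma)^{1/2}$. Then $L=L_1\tilde\eta+L_3\tilde\eta^3+\cdots$, with $L_1\sim\kappa\nu^2$ and $L_3\sim-\kappa$. Let a prime denote the derivative in $\nu^2$ at fixed $X$. We have
\[
L'=-\frac{L_1x_+'}{2\gamma\,\tilde\eta}+\Bigl(L_1'-\frac{3L_3x_+'}{2\gamma}\Bigr)\tilde\eta+\cdots.
\]
On the other hand, $L'$ is the odd part of $(\log T)'\,v_1$, and $(\log T)'\sim-2\nu^2/c_0$. So $L'$ vanishes at $\nu=0$, and the coefficient of $\tilde\eta$ gives $x_+'=-2\gamma/3$ there. The coefficient of $1/\tilde\eta$ then gives $\vartheta(s_c)=-\kappa c_0/6$.

For $v_2$ the source is $Pv_1^2+O(\rho^{-1})$. As in the case $k\ge2$, we obtain
\[
\tfrac12D^3F_0\sim-\Lambda_2\Res_{\eta=\nu}\frac{\vartheta^2\,d\eta}{2\kappa\,\eta(\nu^2-\eta^2)}
\sim\frac{\kappa\Lambda_2c_0^2}{144\,\nu^2}.
\]
This is the claim, since $f_0=2/27$.
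\end{proof}

\section{Limit theorems}\label{secLimit}

It remains to pass from singularities to coefficients. We put
\[
\sigma_g=\bigl(\kappa\,\gamma\,c_0^{5/4}\bigr)^{-1}.
\]

\subsection{Joint moments}

\begin{theorem}\label{ThMom}
Let $g\ge2$, and write
\[
\HH_n(-e^{\hbar e_1/2},e^{\hbar e_2/2})=\sum_{k\ge0}M_{n,k}(e_1,e_2)\frac{\hbar^k}{k!}.
\]
Then $M_{n,0}\sim C\,n^{-7/2}\,T_c^{-n}$ for some $C>0$. For every $k$ and all $e_1,e_2\in\C$,
\[
\lim_{n\to\infty}\frac{M_{n,k}(e_1,e_2)}{M_{n,0}\,(\sigma_gn^{5/4})^k}
=\frac{18\sqrt\pi\;k!\,f_k(e_1,e_2)}{\Gamma\bigl(\frac{5k-6}4\bigr)},
\]
where the $f_k$ are the polynomials of Definition~\ref{DefLocal}.
\end{theorem}

\begin{proof}
Both sides are polynomials of degree $k$ in $e_1,e_2$, so we may assume $e_1>0>e_2$. The function $F_k$ is holomorphic at all points of the disc $|T|\le T_c$ except $T_c$. Proposition~\ref{PropSing} holds uniformly for $|\arg(1-T/T_c)|\le3\pi/4$. The transfer theorem \cite[Theorem VI.3 and Corollary VI.1]{FS} therefore gives, for all $k\ge0$,
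\[
[T^n]F_k=C_0\,c_0^{3/2}\,T_c^{-n}\,n^{-7/2}\,(\sigma_gn^{5/4})^k
\Bigl(\frac{f_k}{\Gamma(\frac{5k-6}4)}+o(1)\Bigr).
\]
The term $d=1$ of \eqref{Hn} is $[T^n]F$ times a series $1+O(\hbar)$ that does not depend on $n$. So its coefficient of $\hbar^k$ has the same asymptotics.

The terms with odd $d\ge3$ involve $[T^{n/d}]F$ with $\hbar$ replaced by $d\hbar$. They contribute at most a power of $n$ times $T_c^{-n/3}$. For even $d$, every box in \eqref{Omega} gives a factor $O(\hbar^{2g-2})$. So only boundedly many values of $n/d$ contribute to the coefficient of $\hbar^k$, each by $O(n^k)$. All these terms are negligible because $T_c<1$. Finally, $\Gamma(-\frac32)/f_0=18\sqrt\pi$.
\end{proof}

\subsection{The weight filtration}

\begin{lemma}\label{LemPI}
For $(e_1,e_2)=(1,-1)$ we have $f_k=0$ for odd $k$, and
\[
f_{2h}=\frac49\Bigl(\frac9{32}\Bigr)^h\frac{\mathsf a_h}{5h-3}.
\]
\end{lemma}

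\begin{proof}
The derivative term in $\Sigma_{k,r}$ disappears, so all odd orders vanish. We have
\[
2y_{2,2}(\zeta,\zeta_i)+\frac1{(\zeta^2-\zeta_i^2)^2}
=\frac1{4\zeta\zeta_i}\Bigl(\frac1{(\zeta-\zeta_i)^2}+\frac1{(\zeta+\zeta_i)^2}\Bigr).
\]
By induction, for $(k,r)\ne(0,1),(2,2)$ the function $\Sigma_{k,r}$ is even in $\zeta$, and the sum in \eqref{local} is $-\frac12$ times the residue at $0$. So \eqref{local} becomes the topological recursion \cite{EO} for the curve $(\zeta^2,\zeta-\zeta^3)$. Up to an overall sign convention, its one-point differential of genus $h\ge1$ is $y_{2h,1}\,d(\zeta^2)$. By \eqref{local}, this differential behaves as $-f_{2h}\,d\zeta/\zeta^2$ at infinity.

We use the following result \cite{IS}, see also \cite{EO}. Let $\mathsf q=\sum\hbar^{2h}\mathsf q_h(t)$ be the formal solution of the Painlev\'e~I equation $\hbar^2\mathsf q''=6\mathsf q^2+t$. Let $\mathsf H=\frac12\hbar^2\mathsf q'^2-2\mathsf q^3-t\mathsf q=\sum\hbar^{2h}\mathsf H_h$, so that $\mathsf H'=-\mathsf q$. For the curve $(\zeta^2-2\mathsf q_0,\ 2\zeta^3-6\mathsf q_0\zeta)$, the $t$-derivative of the genus $h$ free energy equals $\mathsf H_h$. By the variational formula, this derivative is the coefficient of $d\zeta/\zeta^2$ in the one-point differential at infinity.

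Our curve is the case $\mathsf q_0=\frac13$, $t=-\frac23$, with the second coordinate divided by $-2$. By homogeneity, $f_{2h}=2^{2h-1}\mathsf H_h(-\frac23)$; the overall sign is fixed by $f_2=\frac1{16}$. This equality also holds for $h=0$. Now substitute $t=-2\tau/3$ and $\hbar=2$. Then
\[
3\mathsf q=9\,\frac d{d\tau}\sum_hf_{2h}\,\tau^{(3-5h)/2}
\]
is the formal solution $\mathsf u=\tau^{1/2}+\cdots$ of $\mathsf u^2-\frac92\mathsf u''=\tau$. By the recursion in \eqref{ISE}, this solution is $-2\sum_h(9/32)^h\,\mathsf a_h\,\tau^{(1-5h)/2}$.
\end{proof}

\begin{theorem}\label{ThWeight}
For every $g\ge2$, the random variable $(K_n-d_n)/(\sigma_gn^{5/4})$ converges to $3\cdot2^{-1/4}\,\mathsf S$ in distribution and with all moments.
\end{theorem}

\begin{proof}
By Theorem~\ref{ThCount}, the $k$-th moment of $K_n-d_n$ is $M_{n,k}(1,-1)/M_{n,0}$. By Theorem~\ref{ThMom} and Lemma~\ref{LemPI}, the rescaled odd moments tend to $0$, and the rescaled moment of order $2h$ tends to
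\[
\frac{4\sqrt\pi\,(2h)!}{\Gamma(\frac{5h-1}2)}\Bigl(\frac9{32}\Bigr)^h\mathsf a_h
=\bigl(3\cdot2^{-1/4}\bigr)^{2h}\,\mathbb E\,\mathsf S^{2h}.
\]
The recursion \eqref{ISE} gives $\mathsf a_h\le C^h\,h!^2$. So these moments satisfy Carleman's condition and determine the law.
\end{proof}

Since $P=W$ \cite{MS,HMMS}, the same limit law describes the perverse filtration of the Hitchin system of large rank.

\end{document}
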